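\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{float}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Haff}{H^{\mathrm{aff}}}

\title[A direct proof of the Young wall realization]
{A direct proof of the Young wall realization of level-1 highest weight crystals over $U_q(D_4^{(3)})$ and $U_q(G_2^{(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
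Starting from Kashiwara's embedding theorem, we give a short proof of the theorem of Fan, Han, Kang and Shin that reduced Young walls realize the level-1 highest weight crystals over $U_q(D_4^{(3)})$ and $U_q(G_2^{(1)})$. The proof uses no finite dimensional modules, perfect crystals, path realization or combinatorial $R$-matrix.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{Kas91}, Kashiwara attached a colored graph $B(\lambda)$, the \emph{crystal}, to each integrable highest weight module over a quantum group. The definition is algebraic, and much work has gone into describing these graphs combinatorially.

For quantum affine algebras, Kang \emph{et al.} \cite{KMN1} described $B(\lambda)$ by paths in a perfect crystal, and Kang \cite{Kang03} turned the level-1 paths of several classical types into \emph{Young walls}. In \cite{FHKS}, Fan, Han, Kang and Shin constructed Young walls for $U_q(D_4^{(3)})$ and $U_q(G_2^{(1)})$. Their main theorem states that, for $\lambda$ of level 1, the reduced Young walls form an affine crystal $\Y(\lambda)$ isomorphic to $B(\lambda)$. The other exceptional types were treated by Laurie \cite{Lau23} and by Han, Jin, Kang and Laurie \cite{HJKL}. All these proofs identify walls with paths and then quote the path realization. For $D_4^{(3)}$ and $G_2^{(1)}$, this route depends on the finite dimensional modules and perfectness theorems of \cite{KMOY,Ya98}. The argument in \cite{FHKS} also uses a combinatorial $R$-matrix and two tables of $64$ and $225$ energy values.

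Our purpose is to prove the theorem of \cite{FHKS} without these ingredients. From representation theory we take only the two standard embeddings
\[
B(\infty)\hookrightarrow B(\infty)\otimes B_i,\qquad B(\lambda)\hookrightarrow B(\infty)\otimes T_\lambda,
\]
which exist for every symmetrizable Kac--Moody algebra. From \cite{FHKS} we take only the definition of the model.

The idea is to record the blocks added to a column in a tensor product of the elementary crystals $B_i$. If $[0]$ denotes the element of weight zero in any $B_i$, the ground-state column becomes
\[
[0]\otimes\cdots\otimes[0]\otimes t_{-\lambda}\otimes[0]\otimes\cdots\otimes[0]\otimes t_{\lambda}\otimes[0]\otimes\cdots\otimes[0].
\]
The first embedding implies in a few lines that $u_\infty\otimes t_\mu$ absorbs a factor $[0]$ whenever $\mu$ is dominant. Hence $u_\infty\otimes t_\lambda$ absorbs any number of ground-state columns, and the ground-state wall generates $B(\lambda)$, with the correct affine weights. To see that it generates exactly the reduced walls, we express the energy function by one formula, common to both types, in two integer labels of a column. All verifications can be read off from the lists of $8$ and $15$ columns.

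Several ideas come from earlier work. We use the monomials of Nakajima \cite{Nak03} and Kashiwara \cite{Kas03} for bookkeeping. Their translation into elementary crystals in Lemma \ref{lem:iota} is taken from the proof of \cite[Theorem 4.3]{Kas03}, and Lemma \ref{lem:absorb} is a form of a known decomposition used there. That theorem itself is not needed. Monomial realizations of level-zero crystals are due to Hernandez and Nakajima \cite{HN06}. The closest precedent for our approach is the work of Gunawan and Scrimshaw \cite{GS}, who recovered the path realization in type $A_n^{(1)}$ from products of monomials. The level-1 energy function was determined in \cite{BFKL}, and Han \cite{Han26} has given formulas for our two types at every level. Our two labels are suggested by the initial and final directions of level-zero Lakshmibai--Seshadri paths \cite{NS08}.

Section \ref{sec:elementary} recalls the two embeddings and proves the absorption lemma. Section \ref{sec:columns} lists the Young columns and their monomials. In Section \ref{sec:walls}, we show that the ground-state wall generates $\Y(\lambda)$. The isomorphism $\Y(\lambda)\cong B(\lambda)$ is proved in Section \ref{sec:main}.

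\section{Elementary crystals and the crystal $B(\infty)$}\label{sec:elementary}

We use the following notation.
\begin{itemize}
\item[\textendash] $I=\{0,1,2\}$: the set of colors. An integer used as a color is read modulo $3$.
\item[\textendash] $P$, $\alpha_i$, $h_i$, $\Lambda_i$: affine weight lattice, simple roots, simple coroots, fundamental weights.
\item[\textendash] $a_{ij}=\langle h_i,\alpha_j\rangle$: the Cartan integers.
\item[\textendash] $u_\lambda\in B(\lambda)$, $u_\infty\in B(\infty)$: the highest weight vectors.
\item[\textendash] $T_\mu=\{t_\mu\}$: the crystal with $\wt t_\mu=\mu$, $\ep_i=\ph_i=-\infty$ and $\tilde e_i=\tilde f_i=0$ for all $i$.
\item[\textendash] $B_i=\{[n]_i\mid n\in\Z\}$: the elementary crystal, with $\wt [n]_i=-n\alpha_i$, $\ep_i([n]_i)=n$ and $\tilde f_i[n]_i=[n+1]_i$. For $j\ne i$ it has $\ep_j=\ph_j=-\infty$ and $\tilde e_j=\tilde f_j=0$.
\end{itemize}

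Crystals are understood in the sense of \cite{Kas93}, with weights in $P$. In particular, we have $\ph_i(v)=\ep_i(v)+\langle h_i,\wt v\rangle$. For a tensor product $v=v_n\otimes\cdots\otimes v_0$ and a color $i$, attach to the factor $v_k$ the number
\begin{equation}\label{eq:tensor}
\ep_i(v_k)-\sum_{j>k}\langle h_i,\wt v_j\rangle .
\end{equation}
Then $\wt v=\sum_k\wt v_k$, the maximum of the numbers \eqref{eq:tensor} is $\ep_i(v)$, and $\tilde f_i$ acts on the right-most factor attaining the maximum.

If all $\ep_i(v_k)$ and $\ph_i(v_k)$ are non-negative integers, this is the usual \emph{signature rule}. Replace each $v_k$ by $\ep_i(v_k)$ signs $-$ followed by $\ph_i(v_k)$ signs $+$, and repeatedly cancel adjacent pairs $(+,-)$. Then $\ep_i(v)$ signs $-$ and $\ph_i(v)$ signs $+$ survive. If $\ph_i(v)>0$, then $\tilde f_i$ acts on the factor containing the left-most surviving $+$.

\begin{defn}
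For an element $v$ of a crystal, let $F(v)$ be the set of non-zero elements $\tilde f_{i_n}\cdots\tilde f_{i_1}v$ $(n\ge0)$. We write $v\sim v'$ if there is a bijection $F(v)\to F(v')$ which sends $v$ to $v'$, commutes with all $\tilde f_i$, and preserves $\wt$, $\ep_i$ and $\ph_i$.
\end{defn}

By \eqref{eq:tensor}, the equivalence relation $\sim$ is preserved by tensoring on either side. Clearly $t_\mu\otimes t_\nu\sim t_{\mu+\nu}$. The following standard facts are all that we quote (see also \cite[\S8]{Kas95}).

\begin{Thm}[{\cite[Theorem 2.2.1]{Kas93}, \cite{Kas91}}]\label{thm:Kashiwara}\hfill
\begin{enumerate}
\item[{\rm (1)}] For every $i\in I$, we have $u_\infty\sim u_\infty\otimes[0]_i$.
\item[{\rm (2)}] Let $\lambda\in P$ be dominant. Then $B(\lambda)=F(u_\lambda)$, and $v\in B(\lambda)$ satisfies $\tilde f_iv\neq0$ if and only if $\ph_i(v)>0$. There is an injection $\kappa:B(\lambda)\to B(\infty)\otimes T_\lambda$ which sends $u_\lambda$ to $u_\infty\otimes t_\lambda$, preserves $\wt$, $\ep_i$ and $\ph_i$, and satisfies $\kappa(\tilde f_iv)=\tilde f_i\kappa(v)$ whenever $\ph_i(v)>0$.
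\end{enumerate}
\end{Thm}

\begin{Lem}\label{lem:absorb}
If $\langle h_i,\mu\rangle\ge0$, then $u_\infty\otimes t_\mu\otimes[0]_i\sim u_\infty\otimes t_\mu$.
\end{Lem}

\begin{proof}
Both $[0]_i\otimes t_\mu\otimes[0]_i$ and $[0]_i\otimes t_\mu$ have weight $\mu$, and both have $\ep_i=0$ by \eqref{eq:tensor}. Each generates a single infinite $i$-string, on which $\ep_j=-\infty$ for $j\neq i$. So they are equivalent. Using Theorem \ref{thm:Kashiwara}(1) twice, we get
\[
u_\infty\otimes t_\mu\otimes[0]_i\ \sim\ u_\infty\otimes[0]_i\otimes t_\mu\otimes[0]_i\ \sim\ u_\infty\otimes[0]_i\otimes t_\mu\ \sim\ u_\infty\otimes t_\mu.\qedhere
\]
\end{proof}

\section{Young columns for $U_q(D_4^{(3)})$ and $U_q(G_2^{(1)})$}\label{sec:columns}

In both types $a_{01}=a_{10}=-1$ and $a_{02}=a_{20}=0$. The other off-diagonal Cartan integers and the level-1 dominant weights $\lambda$ are
\begin{align*}
D_4^{(3)}:&\quad a_{12}=-3,\quad a_{21}=-1,\quad \lambda=\Lambda_0;\\
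G_2^{(1)}:&\quad a_{12}=-1,\quad a_{21}=-3,\quad \lambda=\Lambda_0\ \text{or}\ \Lambda_2 .
\end{align*}
We fix one of these three cases.

\subsection{Young columns}
We transcribe the lists of columns, moves and signatures that are drawn in \cite[\S3.1]{FHKS}. The column pattern is a vertical stack of \emph{storeys}, infinite in both directions. Each storey is two unit cubes high and is a copy of the one below, turned through $180^\circ$. Its blocks, named after their colors, are
\begin{align*}
D_4^{(3)}:&\quad \mathsf 0,\mathsf 2\ \text{(lower cube)},\quad \mathsf 1,\mathsf 1'\ \text{(upper cube)};\\
G_2^{(1)}:&\quad \mathsf 0,\mathsf 2,\mathsf 2'\ \text{(lower cube)},\quad \mathsf 1,\mathsf 1',\mathsf 2''\ \text{(upper cube)}.
\end{align*}
The block $\mathsf 1$ rests on $\mathsf 0$ and $\mathsf 2$. The $0$-block of the next storey, written $\mathsf 0^+$, rests on $\mathsf 1'$.

A \emph{Young column of class $b$} consists of all blocks below some storey, together with the top blocks listed for $b$ in Table \ref{tab}. In type $G_2^{(1)}$, our $c_\phi$ and $c_j$ are called $c'_0$ and $c'_j$ in \cite{FHKS}. The monomials and the labels $(l,r)$ are extra data that we use below. In a monomial, everything after the slash belongs to the denominator.

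\begin{table}[H]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}[t]{|c|l|l|c|}
\hline\multicolumn{4}{|c|}{$D_4^{(3)}$}\\ \hline
class & top blocks & monomial & $(l,r)$\\ \hline
$c_\phi$ & $\mathsf{2\,1'\,0^+}$ & $X_3/X_9$ & \\
$c_1$ & $\mathsf{0\,2\,1'\,0^+}$ & $X_1/X_3X_6$ & $(1,1)$\\
$c_2$ & $\mathsf{0}$ & $X_2/X_4X_6$ & $(2,2)$\\
$c_3$ & $\mathsf{0\,2}$ & $X_4^2/X_5X_6$ & $(3,3)$\\
$c_0$ & $\mathsf{0\,2\,1}$ & $X_4/X_7$ & $(3,4)$\\
$c_{\bar3}$ & none & $X_5X_6/X_7^2$ & $(4,4)$\\
$c_{\bar2}$ & $\mathsf{2}$ & $X_6X_7/X_8$ & $(5,5)$\\
$c_{\bar1}$ & $\mathsf{2\,1'}$ & $X_6X_9/X_{10}$ & $(6,6)$\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{|c|l|l|c|}
\hline\multicolumn{4}{|c|}{$G_2^{(1)}$}\\ \hline
class & top blocks & monomial & $(l,r)$\\ \hline
$c_\phi$ & $\mathsf{2\,2'\,1'\,0^+}$ & $X_3/X_9$ & \\
$c_1$ & $\mathsf{0\,2\,2'\,1'\,0^+}$ & $X_1/X_3X_6$ & $(1,1)$\\
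$c_2$ & $\mathsf{0\,2\,2'\,1\,1'\,0^+}$ & $X_2^3/X_4X_6$ & $(2,2)$\\
$c_3$ & $\mathsf{0}$ & $X_2^2/X_5X_6$ & $(2,3)$\\
$c_4$ & $\mathsf{0\,2}$ & $X_2X_4/X_5^2X_6$ & $(2,3)$\\
$c_5$ & $\mathsf{0\,2\,1}$ & $X_2X_5/X_7$ & $(2,4)$\\
$c_6$ & $\mathsf{0\,2\,2'}$ & $X_4^2/X_5^3X_6$ & $(3,3)$\\
$c_7$ & $\mathsf{0\,2\,2'\,1}$ & $X_4/X_7$ & $(3,4)$\\
$c_{\bar7}$ & $\mathsf{0\,2\,1\,2''}$ & $X_2/X_8$ & $(2,5)$\\
$c_{\bar6}$ & $\mathsf{0\,2\,2'\,1\,1'}$ & $X_5^3X_6/X_7^2$ & $(4,4)$\\
$c_{\bar5}$ & $\mathsf{0\,2\,2'\,1\,2''}$ & $X_4/X_5X_8$ & $(3,5)$\\
$c_{\bar4}$ & none & $X_5^2X_6/X_7X_8$ & $(4,5)$\\
$c_{\bar3}$ & $\mathsf{2}$ & $X_5X_6/X_8^2$ & $(4,5)$\\
$c_{\bar2}$ & $\mathsf{2\,2'}$ & $X_6X_7/X_8^3$ & $(5,5)$\\
$c_{\bar1}$ & $\mathsf{2\,2'\,1'}$ & $X_6X_9/X_{10}$ & $(6,6)$\\ \hline
\end{tabular}
\medskip
\caption{The classes of Young columns}\label{tab}
\end{table}

The \emph{ground-state column} $g$ is a fixed column, of class $c_\phi$ if $\lambda=\Lambda_0$ and of class $c_{\bar7}$ if $\lambda=\Lambda_2$. Each storey contains one $0$-block. So for $n\in\Z$ there is a unique column $b(n)$ of class $b$ having $n$ more $0$-blocks than $g$. The permitted moves form the following $i$-strings.
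\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
 & i & \\ \hline
 & 0 & c_{\bar1}\to c_\phi\to c_1,\quad c_{\bar3}\to c_2,\quad c_{\bar2}\to c_3\\
D_4^{(3)} & 1 & c_1\to c_2,\quad c_3\to c_0\to c_{\bar3},\quad c_{\bar2}\to c_{\bar1}\\
 & 2 & c_2\to c_3,\quad c_{\bar3}\to c_{\bar2}\\ \hline
 & 0 & c_{\bar1}\to c_\phi\to c_1,\quad c_{\bar6}\to c_2,\quad c_{\bar4}\to c_3,\quad c_{\bar3}\to c_4,\quad c_{\bar2}\to c_6\\
G_2^{(1)} & 1 & c_1\to c_2,\quad c_4\to c_5,\quad c_6\to c_7\to c_{\bar6},\quad c_{\bar5}\to c_{\bar4},\quad c_{\bar2}\to c_{\bar1}\\
 & 2 & c_2\to c_3\to c_4\to c_6,\quad c_5\to c_{\bar7}\to c_{\bar5},\quad c_{\bar6}\to c_{\bar4}\to c_{\bar3}\to c_{\bar2}
\end{array}
\]
For an $i$-arrow $a\to b$, the column $\tilde f_i\,a(n):=b(n+\delta_{i0})$ is $a(n)$ with one $i$-block added. The reverse move is $\tilde e_i$. For a column or a class, $\ep_i$ and $\ph_i$ are the numbers of arrows before and after it in its $i$-string; both are $0$ if it meets no $i$-arrow. The \emph{$i$-signature} of a column $y$ consists of $\ep_i(y)$ signs $-$ followed by $\ph_i(y)$ signs $+$.

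\subsection{Monomials}
Let $X_p$ $(p\in\Z)$ be commuting variables, where $X_p$ has color $p$ modulo $3$, and set
\[
A_p=X_p\,X_{p+1}^{a_{p+1,p}}\,X_{p+2}^{a_{p+2,p}}\,X_{p+3}.
\]
We define $M(b(n))$ by adding $3n$ to every index in the monomial of $b$ in Table \ref{tab}. In particular,
\begin{equation}\label{eq:ground}
M(g)=X_s/X_{s+6},\qquad\text{where $s=3$ if $\lambda=\Lambda_0$, and $s=2$ if $\lambda=\Lambda_2$.}
\end{equation}

\begin{Lem}\label{lem:monomial}
The map $M$ is injective, and the following hold for each column $y$ and color $i$.
\begin{enumerate}
\item[{\rm (1)}] In the variables of color $i$, the numerator of $M(y)$ has degree $\ph_i(y)$ and the denominator has degree $\ep_i(y)$. Every index in the denominator exceeds every index in the numerator.
\item[{\rm (2)}] If $\ph_i(y)>0$, then $M(\tilde f_iy)=M(y)/A_p$, where $p$ is the largest index of color $i$ in the numerator of $M(y)$.
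\end{enumerate}
\end{Lem}

\begin{proof}
In each type, no monomial in Table \ref{tab} is a shift of another, so $M$ is injective. Part (1) is read off from the table. Part (2) is one division for each arrow, by a shift of
\[
A_0=X_0X_3/X_1,\qquad A_1=X_1X_4/X_2^{|a_{21}|}X_3,\qquad A_2=X_2X_5/X_4^{|a_{12}|}.
\]
For instance, in type $G_2^{(1)}$ we have $M(c_5(0))/A_5=X_2/X_8=M(c_{\bar7}(0))$ and $M(c_{\bar4}(0))/A_6=X_5^2/X_8X_9=M(c_3(1))$.
\end{proof}

\section{Young walls for $U_q(D_4^{(3)})$ and $U_q(G_2^{(1)})$}\label{sec:walls}

\subsection{Energy function}
Set $H(c_\phi\otimes c_\phi)=0$. For classes $a,b\neq c_\phi$, set $H(a\otimes c_\phi)=H(c_\phi\otimes b)=1$ and
\begin{equation}\label{eq:H}
H(a\otimes b)=\begin{cases}
2,&\text{if } r(b)-l(a)\le0,\\
1,&\text{if } r(b)-l(a)\in\{1,2\},\\
0,&\text{if } r(b)-l(a)\ge3.
\end{cases}
\end{equation}
This is the energy function tabulated in \cite[\S3.3]{FHKS}; Remark \ref{rmk:unique} shows that no comparison of tables is necessary. For columns, set
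\[
\Haff(a(m)\otimes b(n))=H(a\otimes b)+m-n .
\]

A symmetry halves our work. Let $b\mapsto b^*$ fix $c_\phi,c_0,c_7,c_{\bar7}$ and exchange $c_j$ with $c_{\bar j}$ for the other classes, and put $b(n)^*=b^*(-n)$. This involution reverses all arrows, and $l(b^*)=7-r(b)$. Hence $\Haff(y^*\otimes x^*)=\Haff(x\otimes y)$.

\begin{Lem}\label{lem:invariant}
Let $x$ and $y$ be Young columns.
\begin{enumerate}
\item[{\rm (1)}] If $\ph_i(x)>\ep_i(y)$, then $\Haff(\tilde f_ix\otimes y)=\Haff(x\otimes y)$.
\item[{\rm (2)}] If $\ph_i(x)<\ep_i(y)$, then $\Haff(x\otimes\tilde e_iy)=\Haff(x\otimes y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By symmetry it suffices to prove (1). Let $a$, $a'$, $b$ be the classes of $x$, $\tilde f_ix$, $y$. We must show that $H(a'\otimes b)=H(a\otimes b)-\delta_{i0}$.

Let $i\neq0$. We may assume that $b\ne c_\phi$ and $l(a')\ne l(a)$. Each $i$-arrow that changes $l$ is the last of its string and satisfies $l(a')=l(a)+1$ and $l(a)\equiv i\pmod 2$. Thus $\ep_i(b)=0$, and Table \ref{tab} gives $r(b)=1$ or $r(b)\equiv i\pmod 2$. So $r(b)-l(a)$ is non-positive or even, and lowering it by $1$ does not change \eqref{eq:H}.

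Let $i=0$. For $a=c_{\bar1}$ the claim holds for every $b$ by the definition of $H$. Otherwise $\ph_0(a)=1$, so $\ep_0(b)=0$, which means that $b\neq c_\phi$ and $r(b)\ge4$. If $a=c_\phi$, then $H$ drops from $1$ to $0$. For the remaining arrows, $l(a)\in\{4,5\}$ and $l(a')=l(a)-2$. Then $-1\le r(b)-l(a)\le2$, and raising this number by $2$ lowers \eqref{eq:H} by $1$.
\end{proof}

The next statement is the analogue of the \emph{right block property} of \cite{Lau23,HJKL}.

\begin{Lem}\label{lem:nested}
If $\Haff(x\otimes y)=0$, then $y$ is obtained from $x$ by a sequence of moves $\tilde f_i$. In particular, $x\subset y$.
\end{Lem}

\begin{proof}
For classes $a,b$ we need a directed path from $a$ to $b$ with exactly $H(a\otimes b)$ arrows of color $0$. Write $a\le b$ if there is a path with no $0$-arrow. Every class other than $c_\phi$ lies between $c_1$ and $c_{\bar1}$. So the $0$-string $c_{\bar1}\to c_\phi\to c_1$ settles the cases involving $c_\phi$ and the case $H(a\otimes b)=2$. Now let $a,b\ne c_\phi$.

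If $H(a\otimes b)=0$, then $a=c_1$, or $b=c_{\bar1}$, or $(l(a),r(b))=(2,5)$. In the last case, $a=c_2\le c_{\bar2}=b$ in type $D_4^{(3)}$ and $a\le c_{\bar7}\le b$ in type $G_2^{(1)}$. Thus $a\le b$ in all three cases.

If $H(a\otimes b)=1$, we may assume by symmetry that $l(a)+r(b)\le7$. Since $l(a)<r(b)$, we have $l(a)\le3$ and $r(b)\ge2$. In type $D_4^{(3)}$, take $a\le c_{\bar3}\to c_2\le b$. In type $G_2^{(1)}$, take $a\le c_{\bar4}\to c_3\le b$ if $r(b)\ge3$, and $a=c_1\le c_{\bar6}\to c_2=b$ if $r(b)=2$.
\end{proof}

\subsection{Reduced Young walls}
By a \emph{sequence} we mean a sequence $Y=(\cdots,y_1,y_0)$ of Young columns with $y_k=g$ for $k\gg0$.

\begin{defn}[{\cite{FHKS}}]
A sequence $Y$ is a \emph{Young wall} if $y_{k+1}\subset y_k$ for all $k\geq 0$. A Young wall is \emph{reduced} if
\begin{equation}\label{eq:reduced}
\Haff(y_{k+1}\otimes y_k)=0\quad\text{for all } k\ge0 .
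\end{equation}
The set of reduced Young walls is denoted by $\Y(\lambda)$.
\end{defn}

By Lemma \ref{lem:nested}, every sequence satisfying \eqref{eq:reduced} belongs to $\Y(\lambda)$. This includes the \emph{ground-state wall} $Y_\lambda=(\cdots,g,g)$, since $H(c_\phi\otimes c_\phi)=H(c_{\bar7}\otimes c_{\bar7})=0$. If a Young wall $Y$ is obtained by adding $k_i$ blocks of each color $i$ to $Y_\lambda$, we set $\wt Y=\lambda-\sum_ik_i\alpha_i$ and $|Y|=\sum_ik_i$.

For any sequence $Y$, concatenate the $i$-signatures of its columns and cancel the pairs $(+,-)$. Since $\ep_i(g)=\ph_i(g)=\langle h_i,\lambda\rangle$, a tail $(\cdots,g,g)$ reduces to $\langle h_i,\lambda\rangle$ signs $+$. Let $\ep_i(Y)$ and $\ph_i(Y)$ be the numbers of surviving signs $-$ and $+$. The operator $\tilde F_i$ applies $\tilde f_i$ to the column of the left-most surviving $+$, and $\tilde E_i$ applies $\tilde e_i$ to the column of the right-most surviving $-$. If there is no such sign, the result is $0$. Either operator flips the chosen sign and leaves the cancelled pairs intact. Hence $\tilde F_iY=Y'$ if and only if $\tilde E_iY'=Y$, for any sequences $Y$ and $Y'$.

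\begin{Prop}\label{prop:generate}
The operators $\tilde E_i$ and $\tilde F_i$ map $\Y(\lambda)$ to $\Y(\lambda)\cup\{0\}$. Every reduced Young wall has the form $\tilde F_{i_n}\cdots\tilde F_{i_1}Y_\lambda$.
\end{Prop}

\begin{proof}
Suppose that $\tilde F_i$ acts on the column $y_k$ of a sequence. All signs $+$ of $y_{k+1}$ are then cancelled within $y_k$, and some $+$ of $y_k$ survives. Thus
\[
\ph_i(y_{k+1})\le\ep_i(y_k)<\ep_i(\tilde f_iy_k),\qquad \ph_i(y_k)>\ep_i(y_{k-1})\ \text{ if } k>0 .
\]
By Lemma \ref{lem:invariant}, $\tilde F_i$ changes none of the numbers $\Haff(y_{j+1}\otimes y_j)$. Neither does its inverse $\tilde E_i$. This proves the first assertion.

Let $Y\neq Y_\lambda$ be reduced, and let $y_k$ be its left-most column different from $g$. As $\Haff(g\otimes y_k)=0$, this column is not in the class of $g$. The denominators in Table \ref{tab} then show that $\ep_i(y_k)>\langle h_i,\lambda\rangle$ for some $i$. So a sign $-$ survives, and $\tilde E_iY$ is a reduced Young wall with one block fewer. The second assertion follows by induction on $|Y|$.
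\end{proof}

\begin{Rmk}\label{rmk:unique}
The two properties in Lemma \ref{lem:invariant} are the definition of an energy function. Let $K$ be any energy function with $K(c_\phi\otimes c_\phi)=0$. By the proof above, $K^{\mathrm{aff}}(y_1\otimes y_0)$ is preserved by the $\tilde F_i$, so it vanishes on $\Y(\Lambda_0)$. Every pair of classes occurs in the last two columns of a wall in $\Y(\Lambda_0)$: take $y_k=g$ for $k\ge2$ and solve \eqref{eq:reduced} for the heights of $y_1$ and $y_0$. Hence $K=H$.
\end{Rmk}

\section{Young wall realization of the level-1 highest weight crystals}\label{sec:main}

Fix $d\ge1$, and let $C_d$ be the finite set of columns obtained from $g$ by at most $d$ moves $\tilde f_i$. By Lemma \ref{lem:monomial}(2), for $y\in C_d$ we can write
\[
M(y)=M(g)\prod_pA_p^{-z_p},\qquad z_p=z_p(y)\in\Z_{\ge0}.
\]
The exponents are unique, because $X_p$ is the variable of least index in $A_p$. They determine $y$, because $M$ is injective. Choose $N$ so that $[-N+3,N-3]$ contains all indices occurring in $M(y)$ and all $p$ with $z_p(y)\ne0$, for every $y\in C_d$. With $s$ as in \eqref{eq:ground}, put $\mu_s=\lambda$, $\mu_{s+6}=-\lambda$, and $\mu_p=0$ otherwise. We define
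\[
\iota(y)=[z_N]_N\otimes t_{\mu_N}\otimes[z_{N-1}]_{N-1}\otimes t_{\mu_{N-1}}\otimes\cdots\otimes[z_{-N}]_{-N}\otimes t_{\mu_{-N}} .
\]
The map $\iota$ is injective, $\wt\iota(g)=0$, and each added $i$-block lowers the weight by $\alpha_i$.

\begin{Ex}
In type $D_4^{(3)}$, the column $c_0(1)=\tilde f_1\tilde f_2\tilde f_1\tilde f_0\,g$ has the monomial $X_7/X_{10}=M(g)/A_3A_4A_5A_7$. Its four added blocks are recorded by $z_3=z_4=z_5=z_7=1$.
\end{Ex}

\begin{Lem}\label{lem:iota}
The map $\iota$ preserves $\ep_i$ and $\ph_i$. If $y$ and $\tilde f_iy$ lie in $C_d$, then $\iota(\tilde f_iy)=\tilde f_i\,\iota(y)$.
\end{Lem}

\begin{proof}
For a monomial $L$, let $\sigma_p(L)$ be minus the sum of the exponents of $X_{p+3},X_{p+6},\dots$ in $L$. Then $\sigma_p(A_k^{-1})$ equals $a_{pk}$, $1$ or $0$ according as $k>p$, $k=p$ or $k<p$. Together with \eqref{eq:ground}, this gives
\[
\sigma_p(M(y))=z_p+\sum_{k>p}\bigl(a_{pk}z_k-\langle h_p,\mu_k\rangle\bigr).
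\]
For $p$ of color $i$, the right-hand side is the number \eqref{eq:tensor} attached to the factor $[z_p]_p$ of $\iota(y)$. All other factors have the number $-\infty$.

Let $p$ run downwards through the indices of color $i$ in $[-N,N]$. By Lemma \ref{lem:monomial}(1), $\sigma_p(M(y))$ first rises from $0$ to $\ep_i(y)$ and then falls to $\ep_i(y)-\ph_i(y)$. By the choice of $N$, the last value is $-\langle h_i,\wt\iota(y)\rangle$. So $\iota$ preserves $\ep_i$ and $\ph_i$. If $\ph_i(y)>0$, the last $p$ attaining the maximum is the largest index of color $i$ in the numerator of $M(y)$. Thus $\tilde f_i$ increases this $z_p$ by $1$, in agreement with Lemma \ref{lem:monomial}(2).
\end{proof}

We can now prove \cite[Theorems 4.2 and 4.3]{FHKS}.

\begin{Thm}\label{thm:main}
Let $\lambda=\Lambda_0$ in type $D_4^{(3)}$, or $\lambda\in\{\Lambda_0,\Lambda_2\}$ in type $G_2^{(1)}$. Then $\wt$, $\ep_i$, $\ph_i$, $\tilde E_i$, $\tilde F_i$ make $\Y(\lambda)$ an affine crystal, and there is an isomorphism of affine crystals
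\[
\Y(\lambda)\stackrel{\sim}{\longrightarrow}B(\lambda),\qquad Y_\lambda\longmapsto u_\lambda .
\]
\end{Thm}

\begin{proof}
Fix $d$ as above, and let $Y\in\Y(\lambda)$ satisfy $|Y|\le d$. By Lemma \ref{lem:nested}, all columns of $Y$ lie in $C_d$, and $y_k=g$ for $k\ge d$. Set
\[
\Phi(Y)=(u_\infty\otimes t_\lambda)\otimes\iota(y_d)\otimes\cdots\otimes\iota(y_0).
\]
The map $\Phi$ is injective and preserves weights. In the signature rule, the factor $u_\infty\otimes t_\lambda$ contributes $\langle h_i,\lambda\rangle$ signs $+$, exactly as the tail $(\cdots,y_{d+2},y_{d+1})$ does, and these are cancelled by $y_d=g$. So, by Lemma \ref{lem:iota}, $\Phi$ preserves $\ep_i$ and $\ph_i$, and
\[
\Phi(\tilde F_iY)=\tilde f_i\,\Phi(Y)\qquad\text{if } |Y|<d \text{ and } \ph_i(Y)>0 .
\]

All factors of $\Phi(Y_\lambda)$ after $u_\infty$ have the form $[0]_i$ or $t_\mu$. Read from the left, the partial sums of their weights are $\lambda$ or $0$, hence dominant. Absorbing the factors one at a time by Lemma \ref{lem:absorb}, we obtain
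\[
\Phi(Y_\lambda)\sim u_\infty\otimes t_\lambda .
\]
By Proposition \ref{prop:generate}, the image of $\Phi$ lies in $F(\Phi(Y_\lambda))$. Composing $\Phi$ with this equivalence, we get an injection $\Psi$ from the reduced Young walls with $|Y|\le d$ into $B(\infty)\otimes T_\lambda$.

Now compare $\Psi$ with the injection $\kappa$ of Theorem \ref{thm:Kashiwara}(2). Both preserve $\wt$, $\ep_i$ and $\ph_i$, and both respect the $i$-arrows, which start exactly where $\ph_i>0$. By induction on $n\le d$, the wall $\tilde F_{i_n}\cdots\tilde F_{i_1}Y_\lambda$ is non-zero if and only if $\tilde f_{i_n}\cdots\tilde f_{i_1}u_\lambda$ is, and in that case
\[
\Psi(\tilde F_{i_n}\cdots\tilde F_{i_1}Y_\lambda)=\tilde f_{i_n}\cdots\tilde f_{i_1}(u_\infty\otimes t_\lambda)=\kappa(\tilde f_{i_n}\cdots\tilde f_{i_1}u_\lambda).
\]
Since $\Psi$ and $\kappa$ are injective and $d$ is arbitrary, Proposition \ref{prop:generate} shows that
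\[
\tilde F_{i_n}\cdots\tilde F_{i_1}Y_\lambda\longmapsto\tilde f_{i_n}\cdots\tilde f_{i_1}u_\lambda
\]
is a well-defined bijection $\Y(\lambda)\to B(\lambda)$. It preserves $\wt$, $\ep_i$ and $\ph_i$, and it carries $\tilde F_i$ to $\tilde f_i$, hence also $\tilde E_i$ to $\tilde e_i$. Therefore $\Y(\lambda)$ inherits the crystal axioms from $B(\lambda)$, and the bijection is an isomorphism of affine crystals.
\end{proof}

\end{document}
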